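# Stable and unstable bound states of dark solitons in nonlocal nonlinear materials

Claude

*Autonomous unpublished manuscript*

**Abstract.** We analyze the interaction of two black solitons in a defocusing medium with exponential response, without using trial functions. For every degree of nonlocality $\sigma>1/4$ we derive the asymptotically exact interaction potential, which has infinitely many wells, and we decide the stability of the widely separated bound states. A pair in a well is in general unstable, because it radiates sound, and we obtain its growth rate. The radiation vanishes exactly at a sequence of values of $\sigma$ converging to a point between $1/3$ and $0.55$. At these values the bound state is spectrally stable.

## I. Introduction

Dark solitons repel each other in a local Kerr medium. A nonlocal response can make them attract, as was found numerically [1] and observed in a thermal medium [2]. Kong, Wang, Bang and Krolikowski [3] described this effect analytically. They inserted a product of two Kerr solitons into the Lagrangian and used a rectangular response as a tractable substitute for the physical ones. Their potential is a linear function of the separation times an exponential, so it has at most one well.

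Two effects lie outside that approximation. First, the tails of a nonlocal dark soliton oscillate [4], and such tails produce many equilibrium distances, as is known from quadratic media [5]. Ouyang, Hu and Guo [6] computed such a sequence of bound states for the exponential response. In their simulations every second state broke up, while the third, fifth and seventh appeared stable. They left the stability question open and noted that it needs a proof.

Second, a dark soliton has negative mass. Its vibrations carry negative energy and grow when they radiate [7,8], so a potential well does not guarantee stability. Related instabilities have been computed numerically for higher-order dispersion [9]. The rigorous work on the nonlocal model that we know of concerns single traveling solitons [10].

In this work we treat both effects rigorously for the exponential response. We replace the variational potential by the exact asymptotic one, and we answer the question of Ref. [6] for widely separated stationary pairs. In particular, we prove that spectrally stable bound states exist.

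## II. The nonlocal model and the response function

The beam amplitude obeys

$$iE_z+\tfrac12E_{xx}-E\,(R*|E|^2)=0,\qquad R(x)=\frac{e^{-|x|/\sigma}}{2\sigma}.\tag{1}$$

This response describes thermal media and nematic liquid crystals. A stationary beam $E=\phi(x)e^{-iz}$ with real $\phi$ satisfies

$$\mathcal N(\phi)\equiv-\tfrac12\phi''-w\phi=0,\qquad \sigma^2w''=w-\eta,\tag{2}$$

where $\eta=1-\phi^2$ and $w=R*\eta$. Its energy is $\mathcal H[\phi]=\frac12\int(\phi'^2+\eta w)\,dx$.

Perturbing $\phi$ by $a+ib$, with $a,b\propto e^{\lambda z}$, gives

$$L_-b=\lambda a,\qquad L_+a=-\lambda b,\tag{3}$$

$$L_-=-\tfrac12\partial_x^2-w,\qquad L_+f=L_-f+2\phi\,R*(\phi f).$$

The essential spectrum is the imaginary axis, because the Fourier transform of $R$ is positive. We call $\phi$ spectrally stable if no $L^2$ eigenvalue has $\operatorname{Re}\lambda>0$.

Let $q_\pm$ be the quadratic forms of $L_\pm$. If $f$ vanishes at all nodes of $\phi$, integration by parts gives the classical ground-state representation

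$$q_+(f)\ge q_-(f)=\tfrac12\int\phi^2\,|(f/\phi)'|^2dx\ge0.\tag{4}$$

Both forms are strictly positive on nonzero $H^2$ functions of this kind.

**The black soliton.** Minimize $\mathcal H$ over odd functions. The energy bounds $\phi'$ in $L^2$ and the local averages of $\eta$ in $\ell^2$, and hence $\eta$ in $H^1$. A minimizer $U$ therefore exists. Replacing it by $|U|$ on $x>0$ and using (2), we may take $U>0$ there. For $u(0)=0$,

$$\mathcal H[u]-\mathcal H[U]=\tfrac12\int U^2(u/U)'^2+\tfrac12\int(u^2-U^2)\,R*(u^2-U^2),$$

so $U$ is the only odd finite-energy solution that is positive for $x>0$.

We have $L_+U'=0$ and $p\equiv U'(0)>0$. Equation (4) then shows that $L_+\ge0$, with kernel spanned by $U'$. The essential spectrum of $L_+$ is bounded away from zero. By the implicit function theorem, $U$ is analytic in $\sigma$.

From now on $\sigma>1/4$. The background is then a saddle-focus of (2), with exponent $s$ satisfying $s^2(1-\sigma^2s^2)=4$:

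$$s=\alpha+i\kappa,\qquad \alpha^2=\frac1\sigma+\frac1{4\sigma^2},\qquad\kappa^2=\frac1\sigma-\frac1{4\sigma^2}.$$

By the stable manifold theorem there is a smooth $A(\sigma)\ne0$ such that, as $x\to+\infty$,

$$\eta=\operatorname{Re}(Ae^{-sx})+O(e^{-2\alpha x}),\qquad w=\operatorname{Re}(\tfrac14s^2Ae^{-sx})+O(e^{-2\alpha x}).\tag{5}$$

These expansions can be differentiated in $x$ and $\sigma$, at the cost of powers of $x$.

We need three constants of the single soliton:

$$N=\int_{-\infty}^\infty\eta\,dx,\qquad M=-\,\mathrm{f.p.}\!\int_0^\infty\frac{\eta^2}{U^2}\,dx,\qquad Q=\frac{3\sigma-1}{4\sigma-1}M-\frac N2.\tag{6}$$

Here f.p. is the Hadamard finite part. No logarithm arises, since $U''$ vanishes at the node. The constant $N$ is the power deficit, and $-2M$ plays the role of the soliton mass. In a local medium $M=N=2$.

**Main result.** *For $\sigma>1/4$ we have $M>0$. Two black solitons at $x=\pm d$ have the interaction potential (16), whose large critical points $d_j$ are alternately wells and maxima. Each gives an exact bound state. For large $j$, uniformly on compact sets of $\sigma$:*

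*(i) A state at a maximum has a real unstable eigenvalue $\sqrt{|V''(d_j)|}\,[1+o(1)]$.*

*(ii) For a state in a well, put $\omega^2=V''(d_j)$. There is a real continuous function $g_j(\sigma)$ such that the largest growth rate is*

$$\Gamma=\frac{g_j^2}{M}\,[1+o(1)],\qquad g_j=\omega^2\,[\,Q\,d_j+O(1)\,].\tag{7}$$

*The state is spectrally stable if and only if $g_j=0$.*

*(iii) $Q(\sigma)$ has finitely many zeros. At every other $\sigma$, all these states are unstable for large $j$.*

*(iv) $Q$ changes sign at some $\sigma_*\in(1/3,\,0.55)$. For every well with large $j$ there is a value $\sigma_j$ at which the state is spectrally stable, and $\sigma_j\to\sigma_*$.*

Section III determines the signs of $M$ and $Q$, Sec. IV constructs the bound states, and Sec. V finds their spectrum.

## III. Single soliton with arbitrary degree of nonlocality

In this section $x>0$, $y=\sigma w'$ and $v=U'/U$, so that $v'=-2w-v^2$. Equation (2) has the first integral

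$$U'^2=2w\eta-w^2+y^2.\tag{8}$$

Since $1-w=R*U^2$ and $\sigma|R'|=R$, we have $|y|<1-w$. At $x=0$, Eq. (8) reads $p^2=w(0)[2-w(0)]$. Hence $p\le1$ and $p^2/2\le w(0)\le p^2$.

The functions $\Lambda=v\eta$ and $\Pi=-2\sigma wy$ satisfy

$$\Lambda'=y^2-w^2-v^2-2U'^2,\qquad \Pi'=U'^2-w^2-3y^2.\tag{9}$$

Thus $\Pi+c\Lambda$ decreases to zero, and is positive, for every $c\in[\frac12,3]$. In particular, $\Pi>0$ at zeros of $\eta$, and $\Lambda>0$ at zeros of $w$. It follows that

$$w>0,\quad\eta\ge0,\quad U'\le0\quad\text{never hold together.}\tag{10}$$

Otherwise $U$ would be concave and decreasing from that point on for as long as $w>0$. Then $\Lambda<0$ would prevent $w$ from vanishing, and $U$ would reach zero.

Integrating $2w=-v'-v^2$ and $(\Pi+\Lambda)'$ gives

$$N=-\,\mathrm{f.p.}\!\int_0^\infty v^2=\int_0^\infty(U'^2+2w^2+2y^2)\ge2\sigma w(0)^2>0.\tag{11}$$

**The core.** Let $x_1<x_2<\dots$ be the zeros of $\eta$, and let a subscript 1 denote values at $x_1$. If $w$ vanished before $x_1$, then $\sigma y'=w-\eta<0$ would force $w_1,y_1<0$, contradicting $\Pi_1>0$. So $w>0$ on $[0,x_1]$ and $y_1<0$. By (10), $U'>0$ on this interval. The maximum principle for $\sigma^2y''-y=-\sigma\eta'>0$ gives $y\le0$ there, and so $w_1\le p^2$.

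The function $G=U'^2-p^2\eta^2$ is nonnegative at $0$ and at $x_1$, and $G'=2\eta'(w-p^2\eta)$. At an interior critical point, (8) gives $G=p^2(1-p^2)\eta^2+y^2\ge0$. Hence $U'\ge p\eta$ on $[0,x_1]$.

We combine this with $\mathrm{f.p.}\int_0^{x_1}\eta U'/U^2=-2$ and $\sigma|y_1|\le\int_0^{x_1}\eta$. The result is

$$M\ge\frac2p-X,\qquad N\le2p,\qquad\sigma|y_1|\le\frac1p,\qquad X\equiv\int_{x_1}^\infty\frac{\eta^2}{U^2}.\tag{12}$$

**The first overshoot.** Let $x_*$ be the first zero of $w$. By (10), $x_1<x_*<x_2$. On $[x_1,x_*]$ the function $y\le0$ increases. Using (8) at both ends,

$$\frac{\sigma w_1^2}{|y_1|}\le2\int_{x_1}^{x_*}w\le v(x_1)-v(x_*)\le2|y_1|.$$

Together with (12), $w_1\le p^2$ and $|y_1|<1-w_1$, this gives

$$(\sigma w_1)^3\le2,\qquad \Pi_1\le\frac{2w_1}p,\qquad\sqrt\sigma\,\Pi_1\le2^{7/6}<2.25,\qquad\Pi_1\le\frac\sigma2.\tag{13}$$

Monotonicity with $c=3$ and then $c=\frac12$ gives $\Pi_1\ge3\Lambda(x_*)\ge6\Pi(x_2)$.

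**The tail.** On an interval $J=[x_n,x_{n+1}]$, write $I_f=\int_Jf^2$ and $X_J=\int_J\eta^2/U^2$. Let $\Delta$ be the drop of $\Pi$ across $J$. Since $\Lambda$ vanishes at both ends, (9) gives

$$I_y=I_w+I_v+2I_{U'},\qquad\Delta\ge\tfrac12(5I_y+I_v).$$

Multiplying $\eta=w-\sigma^2w''$ by $U^{-2}-1$ and integrating by parts gives

$$X_J=\tfrac12\int_Jv^2(1-3U^{-2})-2\sigma\int_J\frac{yv}{U^2}.$$

If $U\ge1$ on $J$, then $I_y\ge3I_v$. Hence $I_v\le\Delta/8$ and $\sqrt{I_vI_y}\le\sqrt3\,\Delta/8$, so that $X_J\le(\frac1{16}+0.44\sigma)\Delta$.

If $U\le1$ on $J$, let $U_m$ be its minimum. Both $I_v$ and $\sqrt{I_vI_y}$ are at most $\Delta/3$, so $X_J\le2\sigma\Delta/(3U_m^2)$. Moreover,

$$\frac{2(1-U_m)^2}{U_m}\le\int_J\Big|\Big(U+\frac1U\Big)'\Big|\le\sqrt{I_vX_J}\le\frac{\sqrt{2\sigma}\,\Delta}{3U_m}.$$

Intervals of this second type lie beyond $x_2$, so their drops sum to at most $\Pi_1/6$. By (13), $(1-U_m)^2<0.09$. Thus $U_m>0.7$ and $X_J\le1.37\sigma\Delta$. Summing over all intervals,

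$$X\le(\tfrac1{16}+0.6\,\sigma)\,\Pi_1.\tag{14}$$

**Consequences.** Equations (13) and (14) give $pX\le\frac18+1.2\cdot2^{1/3}<\frac53$. Therefore $M>1/(3p)>0$ for every $\sigma>1/4$. The sign of $Q$ follows in three ranges:

- For $\sigma\le1/3$, Eq. (6) gives $Q<0$.
- For $\sigma=0.55$, the bound $\Pi_1\le\sigma/2$ gives $X<0.11$. Then $M>1.89$ and $N\le2$, so $Q>0.02$.
- Equations (11) and (12) give $p^3\le4/\sigma$. Hence $M/N>1/(6p^2)\to\infty$, and $Q>0$ for large $\sigma$.

Since $Q$ is analytic, it has finitely many zeros, and it changes sign at some $\sigma_*\in(1/3,\,0.55)$.

## IV. Interaction between dark solitons

We now work with even functions and write $\langle f,g\rangle=\int_0^\infty fg\,dx$. Sizes are measured in $L^2$ with weight $\cosh(x/d)$, a space we call $\mathcal X$, or in the corresponding $H^2$. We put $\delta=e^{-\alpha d}$. The symbol $\tilde O(\delta^n)$ means a bound by $\delta^n$ times a power of $d$.

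Define

$$\phi_0=U(x-d)+U(-x-d)+1,\qquad e=-\partial_d\phi_0,\qquad\hat e=e/\langle e,e\rangle.$$

When $\phi_0$ and the sum of the two single-soliton functions $w$ are inserted in (2), only products of a tail of one soliton with a localized factor of the other remain. Hence $\mathcal N(\phi_0)=\tilde O(\delta^2)$.

The linearization $L_+$ at $\phi_0$ is uniformly positive on even functions orthogonal to $e$. This follows from the nondegeneracy of $U$ and a partition of unity on the scale $d$. The weight changes $L_+$ only by $O(1/d)$. The contraction principle thus gives a locally unique solution of

$$\mathcal N(\phi_d)=m(d)\,\hat e,\qquad\phi_d=\phi_0+h,\qquad\langle e,h\rangle=0,\tag{15}$$

with $h,m=\tilde O(\delta^2)$. Differentiating (15) gives the same bounds for their derivatives in $d$ and $\sigma$.

The force can be read off at the midpoint, as in Manton's method [11]. Multiplying (15) by $\phi_d'$ and integrating over $x>0$ gives

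$$m\,[1+\tilde O(\delta)]=\tfrac14\,w(0)\,[w(0)-2\eta(0)].$$

Put $\xi=Ae^{-sd}$ and $r=s^2/4$. By (5), $\eta(0)=2\operatorname{Re}\xi$ and $w(0)=2\operatorname{Re}(r\xi)$, up to $\tilde O(\delta^2)$. The terms in $|\xi|^2$ cancel because $|r|^2=2\operatorname{Re}r$. This leaves

$$m=-\tfrac1{32}\operatorname{Re}\big[s^2(8-s^2)A^2e^{-2sd}\big]+\tilde O(\delta^3),$$

and the expansion can be differentiated in $d$ and $\sigma$.

Next, $\partial_d\mathcal H[\phi_d]=4m\langle\hat e,\partial_d\phi_d\rangle=-4m[1+\tilde O(\delta^2)]$. In the normalization of Ref. [3], where the equation of motion is $d_{zz}=-V'(d)$, the potential is

$$V(d)\equiv\frac{2\mathcal H[U]-\mathcal H[\phi_d]}{4M}=\frac{\operatorname{Re}\big[s(8-s^2)A^2e^{-2sd}\big]}{64M}+\tilde O(\delta^3).\tag{16}$$

The coefficient is nonzero because $s^2$ is not real.

The critical points of $V$ are the zeros of $m$, and so they give exact solutions of (2). With $\vartheta=\arg[s^2(8-s^2)A^2]$ chosen continuously in $\sigma$, they satisfy

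$$d_j=\frac{\vartheta+(j+\frac12)\pi}{2\kappa}+\tilde O(\delta),\qquad\partial_\sigma d_j=-\frac{\partial_\sigma\kappa}{\kappa}\,d_j+O(1).\tag{17}$$

The values $V''(d_j)$ are of exact order $\delta^2$ and alternate in sign. Successive separations $2d_j$ differ asymptotically by $\pi/\kappa$, the spacing observed in Ref. [6].

## V. Stability of the bound states

Fix $d=d_j$ and $\phi=\phi_d$. This solution has one node in $x>0$ and tends to 1 exponentially beyond it.

### A. Two auxiliary functions

On $x>0$, the equation $L_-Z=0$ has a second solution $Z=(x-d)\phi+O(1)$ with $\phi Z'-\phi'Z=1$. The decaying solution of $L_-b=f$ on $x>0$ is

$$Kf(x)=-2\int_x^\infty[\phi(x)Z(t)-Z(x)\phi(t)]\,f(t)\,dt,$$

which we extend evenly. The kernel is $O(1+t-x)$, so $K$ has norm $O(d^2)$ on $\mathcal X$. Green's formula gives

$$\tfrac12\phi(0)\,(Kf)'(0)=\langle\phi,f\rangle.\tag{18}$$

The first auxiliary function is $W=K\phi'$. Direct substitution gives $W=\phi\theta$, with $\theta=-\,\mathrm{f.p.}\int_x^\infty\eta/\phi^2$. It is bounded and decays beyond the soliton. Between the solitons, $\theta$ approaches $2M-N$ exponentially, up to $\tilde O(\delta)$. Integrating by parts in the first of the following products, we obtain

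$$\langle\phi',W\rangle=-M+\tilde O(\delta),\qquad\langle\phi,W\rangle=(2M-N)\,d+O(1).\tag{19}$$

The second auxiliary function is the response to a change of the background intensity $\mu$. At intensity $\mu$ the bound state is $\sqrt\mu\,\phi(\sqrt\mu\,x;\sqrt\mu\,\sigma)$. Differentiating at $\mu=1$ gives

$$L_+\psi=\phi,\qquad\psi=\tfrac12(\phi+x\phi'+\sigma\partial_\sigma\phi).$$

By (17), on $x>0$ we have $\psi=\frac12\phi+\beta d\,\phi'$, plus an $O(1)$ term localized at the soliton, plus $\tilde O(\delta)$. Here

$$\beta=\frac12\Big(1+\frac{\sigma\partial_\sigma\kappa}\kappa\Big)=\frac\sigma{4\sigma-1}.$$

With (19), this yields

$$\langle\psi,W\rangle=[(1-\beta)M-N/2]\,d+O(1)=Qd+O(1).\tag{20}$$

### B. The equation for the internal mode

Let $|\lambda|\le C\delta$, with $C$ large and fixed, and put $\nu=\lambda^2$. We construct two solutions of the relaxed problem

$$L_+a+\lambda b=f\hat e,\qquad L_-b=\lambda a\quad(x>0).\tag{21}$$

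Here $f$ is a constant and $b$ may have a corner at $x=0$. Since $\nu K=\tilde O(\delta^2)$, the operator $L_++\nu K$ is invertible once it is bordered by $e$, as in (15). The separation of the far field from a localized core follows Ref. [12].

**The localized solution.** Take $b_0=\lambda Ka_0$, where

$$(L_++\nu K)a_0=f_0\hat e,\qquad\langle\hat e,a_0\rangle=1.$$

Both $a_0$ and $f_0$ are analytic in $\nu$ and real for real $\nu$. On $x>0$ we have $a_0=\phi'+\tilde O(\delta)$. Differentiating (15) in $d$ shows that $f_0(0)=-MV''[1+\tilde O(\delta)]$. Pairing the equations at $\nu$ and at $0$, and using (19), gives

$$f_0(\nu)=f_0(0)+\nu\langle a_0(0),Ka_0(\nu)\rangle=f_0(0)-M\nu\,[1+\tilde O(\delta)].\tag{22}$$

By (18), the corner is $b_0'(0)=2\lambda g/\phi(0)$, where

$$g(\nu)\equiv\langle\phi,a_0\rangle=\langle\psi,L_+a_0\rangle=f_0\langle\psi,\hat e\rangle-\nu\langle\psi,Ka_0\rangle.\tag{23}$$

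Thus $g=\tilde O(\delta^2)$, and Cauchy's estimate gives $\partial_\nu g=\tilde O(1)$.

**The radiating solution.** Let $k=\lambda+O(\lambda^3)$ be the odd analytic root of the dispersion relation

$$\lambda^2=\frac{k^2}{1-\sigma^2k^2}-\frac{k^4}4.$$

For small $\lambda$, $\operatorname{Re}k$ has the sign of $\operatorname{Re}\lambda$. Let $\chi_k$ be smooth, even, analytic in $k$ and equal to $e^{-kx}$ for $x\ge1$, with $\chi_0=1$. On $x>0$ set

$$a_1=-\frac{k^2}{2\lambda}\phi\chi_k+\tilde a,\qquad b_1=\phi e^{-kx}+K\big[\lambda\tilde a-k\phi'e^{-kx}+\tfrac12k^2\phi\,(e^{-kx}-\chi_k)\big].$$

The second equation in (21) then holds identically. The first becomes $(L_++\nu K)\tilde a=f_1\hat e+S$. The dispersion relation cancels the far field of $S$, so $S\in\mathcal X$ and $S=\tilde O(\lambda)$.

Imposing $\langle e,a_1\rangle=0$ determines $f_1$ and $\tilde a=\tilde O(\lambda)$. With (18) and $\langle\phi,\phi'\rangle=\frac12[1-\phi(0)^2]$, we obtain

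$$b_1(0)=\phi(0)+\tilde O(\lambda),\qquad\phi(0)\,b_1'(0)=-\lambda+\tilde O(\lambda^2).$$

The symmetry $\langle a_0,L_+a_1\rangle=\langle a_1,L_+a_0\rangle$ and Green's formula for $L_-$ give the exact relation

$$f_1=\tfrac12\,(b_0'b_1-b_1'b_0)\big|_{x=0}.$$

**Matching.** The combination $(a_0,b_0)+B(a_1,b_1)$ has no corner if $B=-b_0'(0)/b_1'(0)$. It solves (3) if also $f_0+Bf_1=0$. Substituting the expressions above turns this condition into

$$F(\lambda^2)+2\lambda\,g(\lambda^2)^2\,\tau(\lambda)=0.\tag{24}$$

Here $\tau=1+\tilde O(\delta)$ is analytic, and

$$F=f_0+\tfrac12b_0(0)\,b_0'(0)=f_0+\tilde O(\delta^4)$$

is analytic in $\nu$ and real for real $\nu$.

By (22), $F$ has one simple real zero $\nu_0=-V''[1+\tilde O(\delta)]$, and $\partial_\nu F=-M+\tilde O(\delta)$. Define $g_j=g(\nu_0)$, which is real and continuous in $\sigma$. Since $f_0(\nu_0)=\tilde O(\delta^4)$, Eqs. (23) and (20) give

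$$g_j=-\nu_0\,[Qd+O(1)].\tag{25}$$

Let $\lambda_0=\sqrt{\nu_0}$, which is positive at a maximum of $V$ and imaginary in a well. If $g_j=0$, then $\lambda_0$ solves (24) with $B=0$, and its eigenfunction lies in $\mathcal X$.

If $g_j\ne0$, consider the disc $|\lambda-\lambda_0|\le2g_j^2/M$. On it,

$$F=-2M\lambda_0(\lambda-\lambda_0)[1+\tilde O(\delta)],\qquad g=g_j[1+\tilde O(\delta)].$$

Rouché's theorem gives a unique root in this disc,

$$\lambda_1=\lambda_0+\frac{g_j^2}M\,[1+\tilde O(\delta)].\tag{26}$$

Its real part is positive. Hence $\operatorname{Re}k>0$, and the mode is square integrable. At a maximum of $V$, uniqueness and conjugation symmetry make this root real, which proves (i). When $g_j=0$ we put $\lambda_1=\lambda_0$.

### C. Absence of other instabilities

Consider a state in a well. We use a direct form of the Krein-signature count [8], and write $(\cdot,\cdot)$ for the Hermitian product. For an eigenmode with $\lambda\ne0$, put $\zeta=(a,b)$. Then

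$$q_+(a)=-\lambda\zeta,\qquad q_-(b)=\lambda\bar\zeta,\qquad q_+(a)\,q_-(b)=-\lambda^2|\zeta|^2.\tag{27}$$

So $\lambda$ is imaginary whenever $q_+(a)\ge0$ and $q_-(b)>0$.

We also need a consequence of (4). Let $q$ be either form, and work in one parity class. Suppose that $u\ne0$, that $q(u)\le0$, and that $f$ is $q$-orthogonal to $u$. By (4), $u$ does not vanish at the node, so some $f+tu$ does. Then

$$0\le q(f+tu)=q(f)+|t|^2q(u).$$

Hence $q(f)\ge0$, and the inequality is strict unless $f$ is a multiple of $u$.

**Even modes.** Let $(a_*,b_*)$ be the eigenmode belonging to $\lambda_1$. If $g_j\ne0$, then $\lambda_1^2$ is not real, and (27) forces $q_+(a_*)=q_-(b_*)=0$. If $g_j=0$, then (19) and (27) show that both forms equal $-M\omega^2[1+o(1)]<0$.

For any other even eigenmode, (3) gives

$$(\lambda^2-\bar\lambda_1^2)(a_*,b)=(\lambda^2-\bar\lambda_1^2)(b_*,a)=0.$$

If $\lambda^2\ne\lambda_1^2,\bar\lambda_1^2$, then $a$ is $q_+$-orthogonal to $a_*$, and $b$ is $q_-$-orthogonal to $b_*$ without being a multiple of it. Thus $q_+(a)\ge0$ and $q_-(b)>0$, so $\lambda$ is imaginary.

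**Odd modes.** Taking $u=\phi'$, which lies in the kernel of $L_+$, shows that $q_+\ge0$ on odd functions. For $q_-$, let $u$ be the odd extension of $W-\theta(0)\phi$. It is bounded, $u'\in L^2$, and $L_-u=\phi'$. By (19), $q_-(u)<0$. Every odd eigenmode with $\lambda\ne0$ satisfies

$$(u,L_-b)=(\phi',b)=-\lambda^{-1}(L_+\phi',a)=0.$$

Hence $q_-(b)>0$, and $\lambda$ is again imaginary.

The only possible unstable eigenvalues are therefore $\lambda_1$ and $\bar\lambda_1$. With (25) and (26), this proves (ii). Statement (iii) follows from Sec. III.

For (iv), fix a small $\epsilon>0$. The function $Q$ has opposite signs at $\sigma_*\pm\epsilon$. By (7), so does $g_j$ for every well with large $j$. By continuity, $g_j$ vanishes between these two points, and the bound state there is spectrally stable. Letting $\epsilon\to0$ gives $\sigma_j\to\sigma_*$ and completes the proof.

### D. Physical interpretation

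The emitted sound has amplitude $B\approx2g_j$, and two effects contribute to it. The moving solitons modulate the phase of the light between them, which gives the term $M-N/2$ in (20). The equilibrium separation also depends on the background intensity, locally as $\mu^{-\beta}$, which gives the term $-\beta M$. Stability requires the two to cancel.

As a check, in a local medium lengths scale with $\beta=1/2$ and $M=N=2$. The two terms then cancel, as expected for an integrable equation.

Away from the zeros of $Q$, the rate $\Gamma$ is proportional to $d^2e^{-4\alpha d}$, which is far smaller than the frequency $\omega\propto e^{-\alpha d}$. This is consistent with the seemingly permanent vibrations reported in Ref. [6].

Inserting the weakly nonlocal expansions $M\approx2+4\sigma^2/3$ and $N\approx2-4\sigma^2/3$ into (6) suggests $\sigma_*\approx0.42$. This number is only an estimate. The proved range is $1/3<\sigma_*<0.55$.

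## VI. Conclusion

We have obtained the exact large-distance interaction of two black solitons in a medium with exponential response, for every $\sigma>1/4$. The potential has infinitely many wells, but a well alone does not make a pair stable. Apart from finitely many values of $\sigma$, all sufficiently wide pairs are unstable, and those in wells grow at the rate (7). Along a sequence $\sigma_j\to\sigma_*$ the emission of sound cancels exactly, which gives infinitely many spectrally stable bound states.

The analysis does not cover the most tightly bound pairs, moving pairs or other response functions. It also leaves nonlinear stability open, since higher harmonics of a negative-energy mode can still radiate [13].
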